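\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Mm}{\mathsf{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\AG}{\mathbf{A}}
\newcommand{\CG}{\mathbf{C}}
\newcommand{\DG}{\mathbf{D}}
\newcommand{\Gg}{\mathbf{G}}
\newcommand{\SG}{\mathbf{S}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\sS}{\mathcal{S}}

\title[Representative families of smooth plane quartics]{Representative
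families of smooth plane quartics via subgroups of order three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Lercier, Ritzenthaler, Rovetta and Sijsling wrote down families in which every
  smooth plane quartic with more than two automorphisms occurs exactly once. We
  give a short proof of their theorem, valid in all characteristics other than
  $2$ and $3$. It rests on the fact that, except for the Klein quartic, the
  automorphism group of such a curve has a normal subgroup of order $3$ or $4$.
  We need neither Galois descent nor the normalizers of the automorphism groups,
  and the classification of these groups comes out of the argument.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The smooth plane quartics with a given automorphism group form a \emph{stratum}
in the moduli space $\Mm_3$ of curves of genus $3$. Equations for these strata
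have long been known, but they usually present the same curve several times, and
a curve defined over a field may only appear for parameters in an extension of
that field. This is inconvenient when one enumerates curves or computes their
twists. For this reason Lercier, Ritzenthaler, Rovetta and Sijsling introduced
\emph{representative families}, in which each geometric isomorphism class occurs
once. Their main result \cite[Th.3.3]{lrrs} gives such a family for every
stratum whose group has order greater than $2$, in characteristic $0$ or at
least $7$. Variants of these families are due to Lorenzo
Garc\'ia~\cite[Sec.2]{lorenzo}, and the method was carried over to plane
quintics in~\cite{badr}.

The proof in~\cite{lrrs}, which is written out for a selection of the strata,
has three ingredients. The first is the classification of the automorphism
groups together with equations (see \cite{henn}, \cite{bars},
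\cite[Sec.6.5]{dolgachev}, and \cite{dolgmartin} for positive characteristic),
which is verified there from the list of finite subgroups of $\PGL_3$. The
second is a table of the normalizers of these groups. The third is Galois
descent over function fields, carried out stratum by stratum.

Our aim is to prove the whole theorem, for the same families, without these
ingredients. We show directly that, apart from the Klein quartic, each curve in
question has a normal subgroup $H$ of automorphisms of order $3$ or $4$. Up to
coordinates there are five such subgroups. Each of them puts the curve in a
normal form whose only remaining freedom is to scale and permute variables. The
automorphism group, the family and the uniqueness of the parameters can then be
read off together. The argument also covers characteristic $5$.

Several of the devices below are borrowed. Diagonalizing an automorphism and
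listing the monomials it allows is the classical method, and so is the resulting
characterization of the Klein quartic \cite[Sec.6.5]{dolgachev}. Quartics with a
marked four-group, and the monomial maps between them, were studied by
Howe~\cite[Lem.3]{howe}. The families themselves, the normal forms leading to
them and the substitution used for the group $\DG_4$ are taken from~\cite{lrrs}.
What we add is the reduction to $H$. Its existence could be read off from the
classification, but here it is proved first and takes the place of the
classification.

Section~\ref{sec:aut} lists the standard facts that we use and produces $H$ in
Proposition~\ref{prop:normal}. Section~\ref{sec:fam} states and proves the main
result, Theorem~\ref{thm:main}. Appendix~\ref{sec:coeff} checks that our closed
formulas for $\DG_4$ expand to the equations printed in~\cite{lrrs}.\\

\textit{Notations.} We fix a field $k$ of characteristic $p=0$ or $p\geq 5$ and
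an algebraically closed extension $K$ of $k$, and we write $\zeta_n$ for a
primitive $n$-th root of unity. A \emph{quartic} is a smooth plane curve
$C : F(x,y,z)=0$ of degree $4$ over $K$. A monomial \emph{occurs} if its
coefficient in $F$ is non-zero.

Groups are named as in~\cite{lrrs}. Thus $\CG_n$ and $\DG_n$ are cyclic and
dihedral of order $n$, while $\AG_n$ and $\SG_n$ are alternating and symmetric.
The group $\Gg_{16}\subset\PGL_3(K)$ is generated by $\diag(\zeta_4,1,1)$,
$\diag(1,-1,1)$ and the exchange of $y$ and $z$, and the first of these
generates its center. (It is called a direct product in~\cite{lrrs}, but the
generators in \cite[Th.A.1]{lrrs} give this non-abelian group.) The non-trivial
semidirect product $\Gg_{48}=\Gg_{16}\rtimes\CG_3$ is a central extension of
$\AG_4$ by $\CG_4$. Finally $\Gg_{96}=(\CG_4\times\CG_4)\rtimes\SG_3$ is the
group of monomial symmetries of the Fermat quartic $x^4+y^4+z^4=0$, and
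$\Gg_{168}=\PSL_2(\FF_7)$.

\section{Automorphisms of smooth plane quartics}
\label{sec:aut}

\subsection{Review: standard facts}

A quartic is canonically embedded, so isomorphisms between quartics are linear.
The group $\Aut(C)\subset\PGL_3(K)$ is finite, and its action on differentials
lifts it isomorphically to $\GL_3(K)$. In particular its abelian subgroups of
order not divisible by $p$ are diagonalizable.

We use Burnside's theorem that a group of order $2^m3^n$ is
solvable~\cite{burnside}. Two further classical results serve only to name the
group of the Klein quartic $x^3y+y^3z+z^3x=0$. For $p\neq7$ this curve is smooth
and $\Gg_{168}$ acts faithfully on it \cite{klein,elkies}. Moreover, a curve of
genus $3$ has at most $168$ automorphisms if their number is not divisible
by~$p$ (Hurwitz's bound, see \cite[Chap.11]{hkt}).

The form $F$ defining a quartic is irreducible, and it has the following two
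properties, as well as their analogues for $y$ and $z$.
\begin{enumerate}
  \item[(A)] One of $x^4$, $x^3y$, $x^3z$ occurs. Otherwise $(1:0:0)$ would be a
    singular point.
  \item[(B)] If $\diag(\zeta_n,1,1)\in\Aut(C)$, then $F$ is a polynomial in
    $x^n,y,z$. Indeed, the exponents of $x$ are congruent modulo $n$, and one of
    them is $0$. For even $n$, it follows from (A) that $x^4$ occurs.
\end{enumerate}

\begin{lemma}\label{lem:scale}
  Let $m_1,m_2,m_3$ be monomials that occur in $F$. Suppose that the group $T$
  of diagonal elements of $\PGL_3(K)$ that multiply them by a common factor is
  finite. Then some diagonal element of $\PGL_3(K)$ makes their three
  coefficients equal, and it is unique up to $T$.
\end{lemma}

\begin{proof}
  The map $(m_1/m_3,\,m_2/m_3)$ is a homomorphism between two-dimensional tori.
  Its kernel is $T$, so it is surjective.
\end{proof}

\subsection{Construction of a small normal subgroup}

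\begin{lemma}\label{lem:primes}
  If a quartic $C$ has an automorphism $g$ of prime order $\ell\geq5$, then
  $\ell=7\neq p$ and $C$ is isomorphic to the Klein quartic. In particular $p$
  never divides $|\Aut(C)|$.
\end{lemma}

\begin{proof}
  A line meets $C$ in at most $4<\ell$ points. Hence
  \begin{equation}\label{eq:line}
    \text{$g$ fixes every point of $C$ that lies on a $g$-stable line.}
  \end{equation}
  Lift $g$ to a matrix of order $\ell$. Its eigenspaces have dimension $1$,
  since otherwise all lines of some pencil would be stable, and $g$ would fix
  all of $C$.

  Suppose that $\ell=p$. Then $g$ is a single unipotent Jordan block, so we may
  take $g(x,y,z)=(x+2y+z,\,y+z,\,z)$. Its only fixed point is $P=(1:0:0)$, and
  it stabilizes the line $z=0$ and the conic $xz=y^2$. By~\eqref{eq:line},
  $F(x,y,0)$ is a multiple of $y^4$, so $x^3z$ occurs by~(A). Therefore
  $F(1,\tau,\tau^2)$ vanishes to order exactly $2$ at $\tau=0$, that is, the
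  conic meets $C$ at $P$ with multiplicity $2$. The other $6$ intersections,
  counted with multiplicity, fall into orbits of length $p$. This is impossible
  for $p\geq5$.

  So $\ell\neq p$, and we may take $g=\diag(\lambda,\mu,1)$ with distinct
  entries. Its fixed points are the vertices of the coordinate triangle.
  By~\eqref{eq:line}, exactly one monomial of $F$ survives on each side of this
  triangle. Now (A) provides three distinct monomials of $F$. Each survives on
  some side, and a fourth power would survive on two. So none is a fourth power,
  and they belong to different sides. Up to the order of the variables, they are
  $x^3y$, $y^3z$, $z^3x$. The only other monomials that could occur are $x^2yz$,
  $xy^2z$, $xyz^2$. These differ from the previous three by the factors $z/x$,
  $x/y$, $y/z$, which are not $g$-invariant, so they do not occur. Finally, the
  equations $\lambda^3\mu=\mu^3=\lambda$ amount to $\lambda=\mu^3$ and
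  $\mu^7=1$. Thus $\ell=7$, and Lemma~\ref{lem:scale} turns $C$ into the Klein
  quartic.
\end{proof}

\begin{proposition}\label{prop:normal}
  Let $C$ be a quartic whose automorphism group $G$ has order greater than $2$.
  Then either $p\neq7$, $C$ is isomorphic to the Klein quartic and
  $G\simeq\Gg_{168}$, or $G$ has a normal subgroup of order $3$ or $4$.
\end{proposition}

\begin{proof}
  If a prime $\ell\geq5$ divides $|G|$, then Lemma~\ref{lem:primes} and the
  results of Klein and Hurwitz give the first alternative. Otherwise
  $|G|=2^m3^n$, so $G$ is solvable and a minimal normal subgroup $N$ of $G$ is
  elementary abelian. After diagonalization, $N$ lies in the $2$-torsion or the
  $3$-torsion of a two-dimensional torus, so $|N|\in\{2,4,3,9\}$. If $|N|=9$,
  then (B) makes $F$ a polynomial in $x^3,y^3,z^3$, which is absurd in degree
  $4$.

  There remains the case $N=\langle\diag(-1,1,1)\rangle$. By (B) we can write
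  \[
    F=x^4+x^2q_2(y,z)+q_4(y,z).
  \]
  The group $G$ preserves the fixed locus of $N$, which consists of $(1:0:0)$
  and the line $x=0$. So we can view $G$ as a group of linear substitutions in
  $y,z$ that leave $x$ unchanged. These fix $x^4$, hence $F$, hence $q_2$. We
  may assume that $q_2$ is $0$, $z^2$ or $yz$.

  If $q_2=0$, then $\diag(\zeta_4,1,1)$ generates a central subgroup of order
  $4$. If $q_2=z^2$, then $G$ is triangular and has no non-trivial unipotent
  element, so it is abelian. If $q_2=yz$, then $G$ consists of substitutions
  $(\lambda y,z/\lambda)$ and $(\lambda z,y/\lambda)$, so it is cyclic or
  dihedral. Now an abelian group of order $2^m3^n>2$ has a subgroup of order $3$
  or $4$. In a non-abelian dihedral group we take such a subgroup among the
  rotations, and it is normal.
\end{proof}

\section{Representative families}
\label{sec:fam}

\begin{definition}[{\cite[Def.2.1]{lrrs}}]
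  Let $S\subset\Mm_3$ be the stratum of quartics with automorphism group
  isomorphic to $G$. A family $\cc\to\sS$ of such curves, defined over $k$, is
  called \emph{representative} if $\sS(K)\to S(K)$ is a bijection for all
  algebraically closed $K\supset k$.
\end{definition}

As in~\cite{lrrs}, an equation with parameters $a,b,c$ stands for the family
obtained by discarding the fibers that are singular or have a larger group than
the one indicated (see Remark~\ref{rem:base}). Two equations stand for the
disjoint union of two families. We put
\begin{align*}
  \Phi_{r,s,t}(x,y,z)&=rx^4+sy^4+tz^4+x^2y^2+y^2z^2+z^2x^2,\\
  \Psi_{r,s}(x,y,z)&=x^4+x^2y^2+x^2z^2+ry^4+sz^4.
\end{align*}
The two forms
\begin{equation}\label{eq:d4}
  \Phi_{r,s,t}(x+ry+stz,\ x+sy+trz,\ x+ty+rsz),\qquad
  \Psi_{r,s}(x,\ y+rz,\ y+sz)
\end{equation}
are symmetric in $r,s,t$ and in $r,s$ respectively. So the coefficients of the
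first are integral polynomials in $a=r+s+t$, $b=rs+st+tr$, $c=rst$, and those of
the second are integral polynomials in $a=r+s$, $b=rs$. They are listed in
Appendix~\ref{sec:coeff}.

\begin{theorem}[{\cite[Th.3.3]{lrrs} for $p\neq5$}]\label{thm:main}
  Let $p=0$ or $p\geq5$. Every automorphism group of a quartic that has order
  greater than $2$ appears in the list below, and each family in the list is
  representative for the stratum of its group.
  \begin{itemize}
    \item $\DG_4$: the two forms~\eqref{eq:d4}, with parameters $(a,b,c)$ and
      $(a,b)$;
    \item $\CG_3$: $x^3z+y^4+ay^2z^2+ayz^3+bz^4=0$ and
      $x^3z+y^4+ayz^3+az^4=0$;
    \item $\DG_8$: $x^4+x^2yz+y^4+ay^2z^2+bz^4=0$;
    \item $\SG_3$: $x^3z+y^3z+x^2y^2+axyz^2+bz^4=0$;
    \item $\CG_6$: $x^3z+ay^4+ay^2z^2+z^4=0$;
    \item $\Gg_{16}$: $x^4+(y^3+ayz^2+az^3)z=0$;
    \item $\SG_4$: $x^4+y^4+z^4+a(x^2y^2+y^2z^2+z^2x^2)=0$;
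    \item $\CG_9$: $x^3y+y^3z+z^4=0$;
    \item $\Gg_{48}$: $x^4+(y^3-z^3)z=0$;
    \item $\Gg_{96}$: $x^4+y^4+z^4=0$;
    \item $\Gg_{168}$ (only for $p\neq7$): $x^3y+y^3z+z^3x=0$.
  \end{itemize}
\end{theorem}

Let $C$ be a quartic with group $G$ of order greater than $2$.
Proposition~\ref{prop:normal} accounts for the Klein quartic, so we assume that
$G$ has a normal subgroup $H$ of order $3$ or $4$. We set up the proof in three
steps.

\begin{enumerate}
  \item Diagonalize $H$. A generator of a cyclic $H$ has two or three distinct
    eigenvalues, and any three of the fourth roots of unity are proportional to
    $1,\zeta_4,\zeta_4^{-1}$ in some order. So we may take $H$ to be one of
    \begin{gather*}
      \text{I}:\ \langle\diag(\zeta_4,1,1)\rangle,\qquad
      \text{II}:\ \langle\diag(\zeta_3,1,1)\rangle,\qquad
      \text{III}:\ \langle\diag(\zeta_3,\zeta_3^{-1},1)\rangle,\\
      \text{IV}:\ \langle\diag(1,\zeta_4,\zeta_4^{-1})\rangle,\qquad
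      \text{V}:\ \{\diag(\pm1,\pm1,1)\}.
    \end{gather*}
    Among the normal subgroups of order $3$ or $4$, we choose $H$ with
    \emph{the earliest possible type}.
  \item Call an isomorphism between two $H$-stable quartics an
    \emph{$H$-isomorphism} if it normalizes $H$. Such a map preserves the fixed
    locus of $H$. For types I and II it therefore preserves the point $(1:0:0)$
    and the line $x=0$. For the other types it permutes the three vertices, so
    it is monomial.
  \item For each type we find a normal form and determine the $H$-isomorphisms
    between arbitrary quartics in this form. This yields $G$, because all
    automorphisms of $C$ are $H$-automorphisms. It also shows that the
    parameters are unique up to $H$-isomorphism. At the end we pass to all
    isomorphisms.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \textbf{Type I.} By (B) we have $F=x^4+q(y,z)$, and $q$ has four distinct
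  roots because $C$ is smooth. These can be moved to
  $\rho,-\rho,\rho^{-1},-\rho^{-1}$, since the cross-ratio
  $(\rho^2-1)^2/(\rho^2+1)^2$ of these points is arbitrary. Then
  $q=y^4-(\rho^2+\rho^{-2})y^2z^2+z^4$ after scaling. So the $H$-automorphisms
  include a copy of $\Gg_{16}$ that is transitive on the roots. Now move one
  root to $z=0$ instead, and complete the cube:
  \[
    F=x^4+(y^3+uyz^2+vz^3)z,\qquad (u,v)\neq(0,0).
  \]
  By transitivity, it is enough to consider the $H$-isomorphisms that preserve
  the root $z=0$. They have the form $(\alpha x,\,y+\nu z,\,\lambda z)$. Such a
  map preserves the normal form exactly when $\nu=0$ and $\alpha^4=\lambda$, and
  it then replaces $(u,v)$ by $(\lambda^2u,\lambda^3v)$. Hence there are
  $4\cdot 4m$ $H$-automorphisms, where $m$ is the number of $\lambda$ that fix
  $(u,v)$.
  \begin{itemize}
    \item If $uv\neq0$, then $m=1$ and $G\simeq\Gg_{16}$. Exactly one $\lambda$
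      makes $u=v$.
    \item If $u=0$, then $m=3$ and we scale to $v=-1$. The group $G/H$ has order
      $12$ and permutes the four roots faithfully, so it is $\AG_4$, and
      $G\simeq\Gg_{48}$.
    \item If $v=0$, then $|G|=32$ and we scale to $u=1$. But the substitution
      $(y+z,y-z)$ turns $q$ into $2(y^4-z^4)$. So $C$ is the Fermat quartic,
      which has an automorphism of order $3$. This case does not arise.
  \end{itemize}

  \textbf{Type II.} By (B) and (A) we have $F=x^3l(y,z)+q(y,z)$ with $l\neq0$,
  and we take $l=z$. Then $y^4$ occurs, since $z\nmid F$. Scaling and completing
  the fourth power gives
  \[
    F=x^3z+y^4+uy^2z^2+vyz^3+wz^4,
  \]
  where $(v,w)\neq(0,0)$ by (A). An $H$-isomorphism preserves $l$ up to a
  scalar, so it again has the form $(\alpha x,\,y+\nu z,\,\lambda z)$. This time
  the conditions are $\nu=0$ and $\alpha^3\lambda=1$, and $(u,v,w)$ is replaced
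  by $(\lambda^2u,\lambda^3v,\lambda^4w)$. Thus $\alpha$ embeds $G$ in $K^*$,
  and $G\simeq\CG_{3m}$, where $m$ is the number of $\lambda$ that fix
  $(u,v,w)$.
  \begin{itemize}
    \item If $v\neq0$ and $(u,w)\neq(0,0)$, then $G\simeq\CG_3$. For $u\neq0$
      exactly one $\lambda$ makes $u=v$, and for $u=0$ exactly one makes $v=w$.
      These are the two families.
    \item If $v=0$ and $u\neq0$, then $G\simeq\CG_6$. The orbit of $(u,0,w)$
      contains exactly one triple $(1,0,1/a)$. Multiplying $F$ by $a$ and
      rescaling $x$ gives the family.
    \item If $u=w=0$, then $G\simeq\CG_9$. We scale to $v=1$ and exchange $y$
      and $z$.
    \item If $u=v=0$, then $|G|=12$. But $F$ is the sum of $y^4$ and a form in
      $x,z$, so $G$ contains a copy of $\Gg_{16}$, as for type I. This case does
      not arise.
  \end{itemize}

  \textbf{Type III.} The three eigenspaces of $H$ on quartic forms contain
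  $x^4$, $y^4$ and $z^4$ respectively. Cyclic permutations of the variables
  normalize $H$, so we may assume that $F$ lies in the last one, which is
  spanned by $x^3z$, $y^3z$, $x^2y^2$, $xyz^2$, $z^4$. The first two monomials
  occur by (A), and the third because $z\nmid F$. For these three, the group $T$
  of Lemma~\ref{lem:scale} consists of the $\diag(\lambda,\mu,1)$ with
  $\lambda^3=\mu^3=\lambda^2\mu^2$, so $T=H$. We obtain
  \[
    F=x^3z+y^3z+x^2y^2+axyz^2+bz^4.
  \]
  A monomial map between two such curves preserves the term $x^2y^2$. Up to the
  exchange of $x$ and $y$, which is an automorphism, it is therefore diagonal,
  and then it lies in $T=H$. So $(a,b)$ is unique and $G\simeq\SG_3$.\smallskip

  \textbf{Type IV.} The involution of $H$ is $\diag(-1,1,1)$, so $x^4$ occurs
  by~(B). Hence $F$ is a combination of the invariant monomials $x^4$, $x^2yz$,
  $y^4$, $y^2z^2$, $z^4$, and $y^4$ and $z^4$ occur by (A). An $H$-isomorphism
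  commutes with the involution, so it is a monomial map that fixes $(1:0:0)$. It
  follows that $x^2yz$ occurs, since otherwise $\diag(\zeta_4,1,1)$ would
  generate a central subgroup of $G$ of type I. For $x^4$, $x^2yz$, $y^4$, the
  group $T$ consists of the $\diag(1,\lambda,\mu)$ with
  $\lambda\mu=\lambda^4=1$, so again $T=H$. We obtain
  \[
    F=x^4+x^2yz+y^4+ay^2z^2+bz^4,\qquad b\neq0.
  \]
  For $\beta^4=b$, the involution $(x,\,\beta z,\,y/\beta)$ is an automorphism
  that inverts $H$. Up to this involution, an $H$-isomorphism is diagonal, and
  then it lies in $H$. So $(a,b)$ is unique and $G\simeq\DG_8$.\smallskip

  \textbf{Type V.} By (B), $F$ is a form in $x^2,y^2,z^2$ in which $x^4$, $y^4$,
  $z^4$ occur. Let $n$ be the number of the monomials $x^2y^2$, $y^2z^2$,
  $z^2x^2$ that occur. Monomial maps preserve $n$. If $n=0$, then $C$ is the
  Fermat quartic and $G\simeq\Gg_{96}$. If $n=1$, say with $y^2z^2$ occurring,
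  then $\diag(\zeta_4,1,1)$ is central in $G$, contrary to the choice of $H$.

  If $n=3$, we apply Lemma~\ref{lem:scale} to $x^2y^2$, $y^2z^2$, $z^2x^2$. If
  $n=2$, we let $y^2z^2$ be the missing monomial and apply it to $x^4$,
  $x^2y^2$, $x^2z^2$. Both times $T=H$, and we obtain $F=\Phi_{r,s,t}$ or
  $F=\Psi_{r,s}$. Up to $H$, the $H$-isomorphisms are then the permutations of
  $x,y,z$, respectively of $y,z$. So the parameters are unique up to order, and
  $G=H\rtimes\Sigma$, where $\Sigma$ is the group of permutations that fix them.
  \begin{itemize}
    \item If $|\Sigma|=6$, then $r=s=t\neq0$ and $G\simeq\SG_4$. Dividing by $r$
      gives the family, with $a=1/r$.
    \item If $|\Sigma|=2$, then $G\simeq\DG_8$ has a normal cyclic subgroup of
      order $4$, contrary to the choice of $H$.
    \item Otherwise the parameters are distinct and $G=H\simeq\DG_4$. To give
      them up to order is to give $(a,b,c)$, respectively $(a,b)$. Since
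      $st=r^2-ar+b$, and likewise for $tr$ and $rs$, the first substitution
      in~\eqref{eq:d4} has determinant $(s-r)(t-r)(t-s)$. The second has
      determinant $s-r$. So the forms~\eqref{eq:d4} are equivalent to
      $\Phi_{r,s,t}$ and $\Psi_{r,s}$ when the parameters are distinct, and they
      are singular otherwise.
  \end{itemize}

  \textbf{Conclusion.} We have shown that $G$ is in the list and that $C$ is
  isomorphic to a fiber of the family for $G$. The listed groups are pairwise
  non-isomorphic, so each family covers its stratum.

  Next, take two smooth fibers with group $G$ in the family for $G$, where $G$
  is one of the first seven groups. In the families for $\CG_3$, $\CG_6$,
  $\Gg_{16}$ and $\SG_4$ we have $a\neq0$, since $a=0$ gives a singular curve or
  too many automorphisms. So both fibers are among the curves that led to $G$
  above (for $\DG_4$, after undoing the substitution). Their $H$-automorphisms
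  therefore already form a copy of $G$, and hence their full automorphism group.
  In this group $H$ has an intrinsic description. It is the center of
  $\Gg_{16}$, the only subgroup of order $3$ of $\CG_3$, $\CG_6$ or $\SG_3$, the
  only cyclic subgroup of order $4$ of $\DG_8$, and the only normal subgroup of
  order $4$ of $\DG_4$ or $\SG_4$. Thus any isomorphism between the two fibers
  is an $H$-isomorphism, and it forces them to lie over the same point of the
  base.

  It remains to see that the curves listed for $\CG_9$, $\Gg_{48}$ and
  $\Gg_{96}$ have no larger group. They are smooth, as their partial derivatives
  show, and we found groups of automorphisms of order $9$, $48$ and $96$ on
  them. Comparing with the orders in the list, the only possibility to exclude
  is that the second is the Fermat quartic, with group $\Gg_{96}$. But it has
  the automorphism $\diag(1,\zeta_3,1)$, of type II. By Sylow's theorem, all
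  subgroups of order $3$ of $\Gg_{96}$ are conjugate to the group of cyclic
  permutations of $x,y,z$, which has type III.
\end{proof}

\begin{remark}\label{rem:base}
  The discarded parameters form a closed set. Indeed, every smooth fiber in the
  family for $G$ carries a copy of $G$, and the number of automorphisms is upper
  semicontinuous, because the automorphism scheme of a family of curves of genus
  $3$ is finite and unramified \cite[Th.1.11]{dm}.

  Moreover, a general fiber of the first (or only) equation for $G$ is retained,
  so that all the listed groups occur. It is smooth, because each linear system
  that we normalized contains a model of the Fermat quartic or of
  $x^3z+y^4+z^4=0$. A given curve has finitely many subgroups $H$, so it appears
  only finitely often among the fibers with $a\neq0$. Finally, every listed
  group that properly contains $G$ has a family with fewer parameters. The one
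  exception is $\SG_3\supset\CG_3$, and there the subgroups of order $3$ have
  different types. The claim follows by comparing dimensions in $\Mm_3$.
\end{remark}

\appendix

\section{Coefficients of the families for $\DG_4$}
\label{sec:coeff}

We expand the forms~\eqref{eq:d4}, treating $r,s,t$ as indeterminates. The
second form is
\[
  x^4+x^2\bigl((y+rz)^2+(y+sz)^2\bigr)
  +\sum_{j=0}^4\binom4j(r^{j+1}+s^{j+1})\,y^{4-j}z^j,
\]
which by Newton's identities equals
\begin{multline*}
  x^4+2x^2y^2+2ax^2yz+(a^2-2b)x^2z^2+ay^4+4(a^2-2b)y^3z+6(a^3-3ab)y^2z^2\\
  +4(a^4-4a^2b+2b^2)yz^3+(a^5-5a^3b+5ab^2)z^4.
\end{multline*}

Write the first form as $U+V$, where $U$ comes from the three fourth powers in
$\Phi_{r,s,t}$ and $V$ from the three other terms. Since $st=c/r$, the
coefficient of $x^iy^jz^l$ in $U$ is
\[
  \frac{4!}{i!\,j!\,l!}\;c^l\,(r^e+s^e+t^e),\qquad e=j-l+1.
\]
The elementary symmetric functions of $ry+stz$, $sy+trz$, $ty+rsz$ are
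\begin{gather*}
  E_1=ay+bz,\qquad E_2=by^2+(ab-3c)yz+acz^2,\\
  E_3=cy^3+(b^2-2ac)y^2z+c(a^2-2b)yz^2+c^2z^3,
\end{gather*}
and in terms of these
\[
  V=3x^4+4E_1x^3+2E_1^2x^2+(2E_1E_2-6E_3)x+E_2^2-2E_1E_3.
\]
This gives the following coefficients.
\[
  \renewcommand{\arraystretch}{1.15}
  \begin{array}{l|l|l}
    & U & V\\ \hline
    x^4 & a & 3\\
    x^3y & 4a^2-8b & 4a\\
    x^3z & 12c & 4b\\
    x^2y^2 & 6a^3-18ab+18c & 2a^2\\
    x^2yz & 12ac & 4ab\\
    x^2z^2 & 6bc & 2b^2\\
    xy^3 & 4a^4-16a^2b+8b^2+16ac & 2ab-6c\\
    xy^2z & 12a^2c-24bc & 2a^2b-4b^2+6ac\\
    xyz^2 & 36c^2 & 2ab^2-4a^2c+6bc\\
    xz^3 & 4b^2c-8ac^2 & 2abc-6c^2\\
    y^4 & a^5-5a^3b+5ab^2+5a^2c-5bc & b^2-2ac\\
    y^3z & 4a^3c-12abc+12c^2 & 4a^2c-8bc\\
    y^2z^2 & 6ac^2 & a^2b^2-2b^3-2a^3c+4abc+9c^2\\
    yz^3 & 4bc^2 & 4b^2c-8ac^2\\
    z^4 & b^3c-3abc^2+3c^3 & a^2c^2-2bc^2
  \end{array}
\]
Both expansions agree term by term with the equations in \cite[Th.3.3]{lrrs}.

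\end{document}
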